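\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{asmp}{Assumption}

\begin{document}

\title{Cutoff Transfers and Information Acquisition:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal with a fixed prize wants a forecaster to acquire as precise a signal as possible. Wu (2024) shows that paying the prize exactly when the report is near the state is optimal for every cost of precision if and only if the noise density has increasing elasticity above~$1$. I give a short, self-contained proof. Sufficiency takes one chain of inequalities and a passage to the limit. For necessity, I write the agent's joint choice of precision and report as a choice of the two endpoints of an interval, and show that a small change in the transfer pushes both endpoints outward. The argument also shows that affine costs suffice to test the condition.
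\end{abstract}

\section{Introduction}

A utility that commissions a demand forecast eventually learns how far off the forecast was. So does a newspaper that commissions a poll. Neither learns how much work went into the prediction, or whether the forecaster reported what he found. If the client has a fixed prize to offer, an obvious contract awards it whenever the error is below a cutoff. When can the client do no better?

\citet{wu} answers this question for an agent who chooses the precision of a location-scale signal. A cutoff transfer maximizes precision for every cost function if and only if the noise density satisfies a condition called increasing elasticity above $1$. The same condition is necessary even if costs must be increasing, convex, and continuously differentiable.

In this paper, I prove that theorem from two lemmas, using only elementary calculus and integration. The larger change is in the proof of necessity. The difficulty there is that a transfer that beats every cutoff may have to be nonmonotone in the size of the error. The agent may then change his precision and misreport at the same time.

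I do not try to rule out misreports. Under a cutoff, the agent wins when his standardized noise falls in a window, whose length is set by his precision and whose center is set by his report. He therefore chooses the two endpoints of the window, and with an affine cost each endpoint has its own first-order condition. A suitable perturbation of the cutoff moves both endpoints outward. Precision then rises, whatever happens to the report.

For sufficiency, a single chain of inequalities shows that any transfer is dominated by a cutoff. A limit of such cutoffs gives an optimal one, so there is no need to solve for it.

\subsection{Related Literature}

The model and the theorem are those of \citet[Theorem 1]{wu}, which contains the only earlier proof I know. That proof uses six lemmas, the comparative statics theorems of \citet{topkis} and \citet{edlin}, and a second theorem that locates the best cutoff.\footnote{I refer to the version of Wu's paper that includes a section on a principal who values savings. Wu's formula for the best cutoff, uniqueness result, and extensions are separate statements, which I neither use nor reprove.}

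Several of my ingredients come from Wu. The cutoff in Lemma~\ref{lem:dom} is the one Wu reaches through a sequence of modified transfers. I verify it directly, and the comparison of likelihood ratios becomes a one-line derivative. Tangent costs and the exchange of payments between two bands of errors appear in Wu's proof of necessity. Linear costs, an exchange of small height, and a payoff gap that excludes distant deviations appear in the proof of Wu's Theorem~3, on cost minimization. The new steps are the endpoint argument, which removes all verification of truthful reporting under the perturbed transfer, the use of the peak of $z\phi(z)$ to start the necessity proof, and the existence argument.

Two devices come from statistics. The comparison of tails in Lemma~\ref{lem:dom} is the argument of \citet{np}. Identity~\eqref{eq:window} expresses the fact that level sets of a density maximize excess mass \citep{muller}.

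On incentives for forecasters more broadly, see \citet{osband} and \citet{li}. Moral hazard with bounded payments is studied by \citet{jewitt}. \citet{chi} give a condition under which the maximal bonus is paid above a likelihood-ratio threshold, whether or not the first-order approach is valid.

\section{The Model}

I restate the model of \citet{wu}. The state $\theta\in\mathbb R$ has an improper uniform prior. The agent (he) privately chooses a precision $\lambda\ge0$ at a lower semicontinuous cost $c(\lambda)$ and observes $s=\theta+\varepsilon/\lambda$. The density $\phi$ of $\varepsilon$ is symmetric, weakly decreasing on $[0,\infty)$, and continuously differentiable. Its support may be bounded.

The principal (she) commits to a \emph{transfer}, a measurable function $t\colon\mathbb R\to[0,1]$ that vanishes at $\pm\infty$. An agent who reports $a$ receives $t(\theta-a)$, measured in units of his utility. His outside option is worth $0$. The \emph{cutoff transfer} $d\ge0$ is $\mathbf 1_{[-d,d]}$.

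Write the report as $a=s+b/\lambda$ and call $b$ the \emph{bias}. The error $\theta-a$ has density $x\mapsto\lambda\phi(\lambda x+b)$, so the expected transfer is\footnote{The maximum exists. For $\lambda>0$ the integral equals $\int t((u-b)/\lambda)\phi(u)\,du$. It is continuous in $b$ because translation is continuous in $L^1$, and it vanishes as $|b|\to\infty$ by dominated convergence.}
\[
E(\lambda;t)=\max_{b\in\mathbb R}\int t(x)\,\lambda\phi(\lambda x+b)\,dx .
\]
In particular, $E(0;t)=0$. Transfer $t$ \emph{implements} $\lambda$ if
\begin{equation}\label{eq:implement}
E(\lambda;t)-c(\lambda)\ \ge\ \max\{0,\;E(\mu;t)-c(\mu)\}\qquad\text{for all }\mu\ge0 .
\end{equation}
A transfer is \emph{optimal} if it implements the largest implementable precision and $b=0$ is a best report there. As in Wu, every transfer counts as optimal when no positive precision is implementable.

Throughout, cost functions are those for which the problem is well posed.

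\begin{asmp}\label{as:posed}
(i) If a cutoff transfer gives the agent a nonnegative payoff at some precision, he has a best precision under it. (ii) The implementable precisions are bounded above.
\end{asmp}

Part (i) is part of Wu's premise that the agent's maximum exists. Without (ii), no transfer of any kind is optimal. Wu suggests two conditions for well-posedness: a compact set of precisions (put $c=+\infty$ elsewhere), or $\lim_{\lambda\to\infty}c(\lambda)>1$. Either makes $\{c\le1\}$ compact and so implies both parts.

\section{Preliminary Analysis}

\begin{defn}
The \emph{elasticity} of $\phi$ at $x>0$ is $\eta(x)=-x\phi'(x)/\phi(x)$, with $\eta(x)=+\infty$ if $\phi(x)=0$. The density has \emph{increasing elasticity above $1$} if $\max\{\eta,1\}$ is weakly increasing.
\end{defn}

For $z\ge0$, let $G(z)=\int_{-z}^z\phi$ and $H(z)=2z\phi(z)$. Wherever $\phi(z)>0$,
\begin{equation}\label{eq:H}
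H'(z)=2\phi(z)\,[1-\eta(z)].
\end{equation}
Since $H(0)=0$ and $H(z)\le4\int_{z/2}^z\phi\to0$ as $z\to\infty$, the function $H$ attains a positive maximum.

The difference $\phi-\phi(z)$ is nonnegative on $[-z,z]$ and nonpositive elsewhere. Subtracting its integral over $[-z,z]$ from its integral over a bounded interval $I$ gives
\begin{equation}\label{eq:window}
\int_I\phi-G(z)-\phi(z)\,(|I|-2z)=-\int_{I\,\triangle\,[-z,z]}|\phi(u)-\phi(z)|\,du ,
\end{equation}
where $|I|$ is length and $\triangle$ is symmetric difference.

Under cutoff $d$, the expected transfer at $(\lambda,b)$ is the integral of $\phi$ over the \emph{window} $[b-\lambda d,\,b+\lambda d]$. By \eqref{eq:window} with $z=\lambda d$, it is largest at $b=0$. Hence cutoffs induce truthful reports, and
\[
E(\lambda;d)=G(\lambda d).
\]

\section{Characterization of Cutoff Optimality}

\begin{thm}[\citealp{wu}]\label{thm:main}
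These three statements are equivalent.
\begin{enumerate}
\item Some cutoff transfer is optimal, whatever the cost function.
\item Some cutoff transfer is optimal whenever the cost function is increasing, convex, and continuously differentiable.
\item The density $\phi$ has increasing elasticity above $1$.
\end{enumerate}
\end{thm}

Clearly (1) implies (2). I state the two lemmas behind the other implications here and give all proofs in the appendix.

\subsection{Cutoffs Dominate Other Transfers}

\begin{lem}\label{lem:dom}
Let $\phi$ have increasing elasticity above $1$. For every transfer $t$ and every $\lambda>0$, there is a cutoff $d$ such that
\[
E(\lambda;d)-E(\lambda;t)\ \ge\ \max\{0,\;E(\mu;d)-E(\mu;t)\}\qquad\text{for all }\mu\in[0,\lambda].
\]
\end{lem}

Switching from $t$ to $d$ thus benefits the agent at $\lambda$, and by at least as much as at any lower precision. No cost function enters the comparison. If $t$ implements $\lambda$, then under $d$ the agent still participates and has no reason to choose less. Passing to a limit of such cutoffs yields an optimal one.\footnote{This half of the proof needs $\phi$ to be continuously differentiable only on the interior of the positive half of its support. It therefore also covers the Laplace, triangular, and uniform densities.}

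\subsection{Necessity of the Elasticity Condition}

Call $d>0$ a \emph{record} if $H(d)>0$ and $H(z)\le H(d)$ for all $z\ge d$. At precision $1$, no cutoff wider than a record offers a larger marginal return to precision.

\begin{lem}\label{lem:improve}
Let $d$ be a record, and suppose $\eta(x_1)>\eta(x_2)$ for some $0<x_1<d<x_2$. Under the affine cost
\[
c(\lambda)=G(d)+H(d)(\lambda-1),
\]
some transfer implements a precision above $1$, but no cutoff transfer does.
\end{lem}

This cost makes the agent's payoff under cutoff $d$ equal to the left side of \eqref{eq:window}, with $z=d$ and $I$ his window. He therefore chooses the window $[-d,d]$. Moving a little of the reward from errors near $\pm x_1$ to errors near $\pm x_2$ raises the marginal value of extending the window at each end.

The peak of $H$ is a record at which $\eta=1$. Applying the lemma there, and then at the points to its right, gives statement (3). Only affine costs are used, so the theorem remains true if (2) is restricted to strictly increasing affine costs.

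\appendix
\section{Omitted Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:dom}]
Let $M=\sup\{u:\phi(u)>0\}$ and $r=\inf\{x>0:\eta(x)>1\}\le M$. Since $H$ decreases somewhere, $r$ is finite. By hypothesis, $\eta\le1$ on $(0,r)$ and $\eta>1$ on $(r,\infty)$. For $\rho\in(0,1]$, put $\phi_\rho(u)=\rho\phi(\rho u)$. Then:
\begin{enumerate}
\item[(a)] $\phi_\rho\le\phi$ on $(-r,r)$. Indeed, $\phi_\rho(u)/\phi(u)=H(\rho u)/H(u)$ for $0<u<r$, and $H$ is weakly increasing there by \eqref{eq:H}.
\item[(b)] $\phi_\rho/\phi$ is weakly increasing on $[r,M)$. Indeed, its logarithmic derivative is $[\eta(u)-\eta(\rho u)]/u$, and $\eta(u)=\max\{\eta(u),1\}\ge\eta(\rho u)$ for $u>r$.
\end{enumerate}

Let $b$ be a best bias under $t$ at $\lambda$, and put $\tau(u)=t((u-b)/\lambda)$. Then $E(\lambda;t)=\int\tau\phi$. Since the bias $\rho b$ is available at precision $\rho\lambda$, also $E(\rho\lambda;t)\ge\int\tau\phi_\rho$. Choose a finite $z\in[r,M]$ with
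\begin{equation}\label{eq:match}
\int_{r<|u|\le z}\phi=\int_{|u|>r}\tau\phi .
\end{equation}
This is possible because the right side is at most $\int_{|u|>r}\phi$, and strictly less when $M=\infty$, as $\tau$ vanishes at infinity. Set $d=z/\lambda$ and $f=\mathbf 1_{[-z,z]}-\tau$. Then $f\ge0$ on $[-z,z]$, $f\le0$ elsewhere, and $\int_{|u|>r}f\phi=0$.

I claim that $\int_{|u|>r}f\phi_\rho\le0$. If $z<M$, let $k=\phi_\rho(z)/\phi(z)$. By (b), $f\cdot(\phi_\rho-k\phi)\le0$ on $\{|u|>r\}$, and integrating gives the claim. If $z=M$, then \eqref{eq:match} forces $\tau=1$ a.e.\ on $\{r<|u|<M\}$, so $f\le0$ a.e.\ on $\{|u|>r\}$, and the claim again follows.

The claim and (a) give
\begin{align*}
E(\rho\lambda;d)-E(\rho\lambda;t)&\le\int f\phi_\rho\le\int_{-r}^{r}f\phi_\rho\le\int_{-r}^{r}f\phi\\
&=\int f\phi=E(\lambda;d)-E(\lambda;t).
\end{align*}
Finally, $\int_{-r}^rf\phi\ge0$. This gives the bound by $0$ and the case $\mu=0$.
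\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (3) implies (1)]
Suppose $t$ implements $\lambda>0$, and take $d$ from Lemma~\ref{lem:dom}. Adding the lemma's inequality to \eqref{eq:implement} shows that, under $d$, the payoff at $\lambda$ is nonnegative and at least the payoff at any $\mu\le\lambda$. By Assumption~\ref{as:posed}(i), $d$ implements some precision at least $\lambda$.

We may assume that the supremum $\lambda^*$ of the implementable precisions is positive. It is finite by Assumption~\ref{as:posed}(ii). By the previous paragraph, there are cutoffs $d_n$ implementing positive precisions $\lambda_n\to\lambda^*$, so that
\[
G(\lambda_nd_n)-c(\lambda_n)\ge\max\{0,\;G(\mu d_n)-c(\mu)\}\qquad\text{for all }\mu\ge0 .
\]
Along a subsequence, $d_n\to d_\infty\in[0,\infty]$. If $d_\infty$ is finite, the inequality passes to the limit by lower semicontinuity of $c$, so $d_\infty$ implements $\lambda^*$. If $d_\infty=\infty$, the limit with $\mu=\lambda_1$ gives $c(\lambda^*)\le c(\lambda_1)$. Since also $G(\lambda^*d_1)\ge G(\lambda_1d_1)$, the cutoff $d_1$ implements $\lambda^*$. Cutoffs induce truthful reports, so in either case a cutoff is optimal.
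\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:improve}]
Suppose a cutoff $e$ implements $\lambda>1$. Participation gives $G(\lambda e)\ge c(\lambda)>G(d)$, so $\lambda e>d$. The first-order condition gives $H(\lambda e)=\lambda H(d)>H(d)$. This is impossible because $d$ is a record. It remains to construct a transfer that implements a precision above $1$.

\medskip
\noindent\textbf{Step 1: The perturbation.}
Since $\eta(x_2)$ is finite, $\phi(x_2)>0$, and $\eta$ is continuous at $x_1$ and $x_2$. Choose short compact intervals around $x_1$ and $x_2$, on opposite sides of $d$ and inside $\{u>0:\phi(u)>0\}$, such that every value of $\eta$ on the first exceeds every value on the second. Let $A$ and $B$ be their respective unions with their mirror images. Define
\[
g=\frac{\mathbf 1_B}{\int_B\phi}-\frac{\mathbf 1_A}{\int_A\phi},
\qquad
W(\lambda,b)=\int g(x)\,\lambda\phi(\lambda x+b)\,dx .
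\]
The function $W$ is continuously differentiable, even in $b$, and bounded in absolute value by $\|g\|_\infty$. At $(\lambda,b)=(1,0)$ we have $W=0$, $\partial_bW=0$, and
\[
\partial_\lambda W=\int g(x)\,[1-\eta(|x|)]\,\phi(x)\,dx>0,
\]
because this integral is an average of $\eta$ over $A$ minus an average over $B$. Consider $t=\mathbf 1_{[-d,d]}+\kappa g$, which is a transfer whenever $0<\kappa\|g\|_\infty<1$.

\medskip
\noindent\textbf{Step 2: The agent chooses two endpoints.}
Use the coordinates $p=\lambda d+b$ and $q=\lambda d-b$, with $p+q\ge0$, so that the window is $[-q,p]$. By \eqref{eq:window}, the agent's payoff under $t$ is
\begin{align}
V(p,q)&=\int_{-q}^{p}\phi-G(d)-\phi(d)\,(p+q-2d)+\kappa W\label{eq:V1}\\
&=-\int_{[-q,p]\,\triangle\,[-d,d]}|\phi(u)-\phi(d)|\,du+\kappa W.\label{eq:V2}
\end{align}
At $(p,q)=(d,d)$, Step 1 gives $V=0$ and $\partial_pW=\partial_qW=\partial_\lambda W/(2d)>0$. Fix $\delta\in(0,d)$ such that $\partial_pW$ and $\partial_qW$ are positive on the square $Q=[d-\delta,d+\delta]^2$.

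If $(p,q)$ is not interior to $Q$, the symmetric difference in \eqref{eq:V2} contains $(d-\delta,d)$, or $(d,d+\delta)$, or the mirror image of one of them. Let $m$ be the smaller of the integrals of $|\phi-\phi(d)|$ over these two intervals. As $d$ is a record, $H'(d)\le0$, so $\phi'(d)<0$ and hence $m>0$. Fix $\kappa$ with $0<\kappa\|g\|_\infty<\min\{1,m\}$. Then $V<0$ outside the interior of $Q$. Therefore $V$ has a global maximum, which is nonnegative and is attained in the interior of $Q$.

At a maximizer, the first-order conditions for \eqref{eq:V1} are
\[
\phi(p)-\phi(d)=-\kappa\,\partial_pW<0,
\qquad
\phi(q)-\phi(d)=-\kappa\,\partial_qW<0 .
\]
Since $p,q>0$, these force $p>d$ and $q>d$. Thus $t$ implements $\lambda=(p+q)/(2d)>1$.\footnote{If the maximizing bias $b$ is not zero, the translate $t(\cdot-b/\lambda)$ has the same function $E$ and implements the same $\lambda$ with a truthful report.}
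\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (2) implies (3)]
The cost in Lemma~\ref{lem:improve} is strictly increasing and affine, and it is positive because $c(0)=G(d)-H(d)>0$. It satisfies Assumption~\ref{as:posed}, and by the lemma no cutoff is optimal for it. So (2) implies
\begin{equation}\label{eq:order}
\eta(x_1)\le\eta(x_2)\qquad\text{whenever $0<x_1<d<x_2$ and $d$ is a record.}
\end{equation}
Let $d_0$ maximize $H$. It is a record, and $\eta(d_0)=1$ by \eqref{eq:H}. Letting $x_2\downarrow d_0$ in \eqref{eq:order} gives $\eta\le1$ on $(0,d_0)$, and letting $x_1\uparrow d_0$ gives $\eta\ge1$ on $(d_0,\infty)$. By \eqref{eq:H}, $H$ is weakly decreasing beyond $d_0$, so every $d>d_0$ with $\phi(d)>0$ is a record. Since $\eta=+\infty$ where $\phi=0$, \eqref{eq:order} now shows that $\eta$ is weakly increasing on $(d_0,\infty)$. Hence $\max\{\eta,1\}$ is weakly increasing.
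\end{proof}

\end{document}
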